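\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\go}{\mathfrak{o}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\ua}{\mathbf{a}}
\newcommand{\ub}{\mathbf{b}}
\newcommand{\ue}{\mathbf{e}}
\newcommand{\uf}{\mathbf{f}}
\newcommand{\uL}{\mathbf{L}}
\newcommand{\um}{\mathbf{m}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\us}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\uw}{\mathbf{w}}
\newcommand{\ux}{\mathbf{x}}
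\newcommand{\uy}{\mathbf{y}}
\newcommand{\uz}{\mathbf{z}}
\DeclareMathOperator{\lm}{lm}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Exact parametric geometry of numbers]
{Exact parametric geometry of numbers with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Roy and Waldschmidt described, with no error term, the successive minima attached to one linear form over a field of rational functions. We do the same for all monotone weights, hence for matrices and for every diagonal flow, at one or two places of degree one. The description fails for any other function field or set of places. For one linear form and integral values of the parameter, we also treat any number of places of any degree, if the field of constants is not too small.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The parametric geometry of numbers of Schmidt and Summerer \cite{SS2009,SS2013} asks how the successive minima of a lattice can vary as a convex body is deformed. Over $\bR$, the answer is due to Roy \cite{R2015} for one linear form, to Das, Fishman, Simmons and Urba\'nski \cite{DFSU} for matrices, and to Solan \cite{So} for a general diagonal flow (see also \cite{Sc2020}). Po\"els and Roy \cite{PR} treat one linear form over a number field. These results hold up to bounded functions. Roy and Waldschmidt \cite[Theorem A]{RW} found that, for one linear form over a field of rational functions, the error disappears. Our purpose is to find out how far this phenomenon extends.

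Let $F$ be any field, let $A=F[T]$, and let $K_\infty=F((1/T))$, with absolute value $|x|=\re^{\deg x}$ and valuation ring $\cO_\infty$. Fix $n\ge2$ and put $\bN=\{0,1,2,\dots\}$. We write $\|\ \|$ for the maximum norm, and $\Phi_n$ for the map which sorts the coordinates of a point of $\bR^n$ in non-decreasing order.

A \emph{weight} is a continuous map $\uw=(w_1,\dots,w_n)\colon[0,\infty)\to\bR^n$ such that $w_j-w_i$ is non-decreasing whenever $i<j$. Diagonal flows correspond to $\uw(q)=(\omega_1q,\dots,\omega_nq)$ with real $\omega_1\le\dots\le\omega_n$. For $M\in\GL_n(K_\infty)$ with rows $\uu_1,\dots,\uu_n$, let $L_{M,j}(q)$ be the least $t\in\bR$ for which the inequalities
\[
 |\uu_i\cdot\ux|\le \re^{t-w_i(q)}\qquad(1\le i\le n)
\]
have $j$ linearly independent solutions $\ux\in A^n$. Put $\uL_M=(L_{M,1},\dots,L_{M,n})$.

On the combinatorial side, a \emph{state} $\us$ is an $n$-tuple of functions $p_i=w_i+m_i$ with $m_1,\dots,m_n\in\bZ$. Its \emph{profile} is $\uP_\us=\Phi_n(p_1,\dots,p_n)$. Suppose that
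\[
 i<j \et p_j(q)-p_i(q)\in\bN.
\]
Then we may modify $m_i$ and $m_j$ so as to interchange the values $p_i(q)$ and $p_j(q)$. We call this an \emph{exchange at $q$}. A \emph{$\uw$-system} is a map $\uP\colon[0,\infty)\to\bR^n$ for which there are numbers $0=q_0\le q_1\le\cdots$, tending to infinity or ending with $\infty$, and states $\us_0,\us_1,\dots$ such that, whenever $q_k<\infty$,
\begin{itemize}
\item[(W1)] $\uP(q)=\uP_{\us_k}(q)$ for $q_k\le q\le q_{k+1}$,
\item[(W2)] if $k\ge1$, then $\us_k$ is obtained from $\us_{k-1}$ by an exchange at $q_k$.
\end{itemize}

\begin{theoremA}
For any field $F$ and any weight $\uw$, the maps $\uL_M$ with $M\in\GL_n(K_\infty)$ are exactly the $\uw$-systems.
\end{theoremA}

For a diagonal flow, Theorem \ref{thm:linear} expresses (W1) and (W2) as conditions on the slopes of $\uP$. It has the following consequence, an exact counterpart of the description by templates in \cite{DFSU}. The case $r=1$ is the theorem of Roy and Waldschmidt.

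\begin{corollary}
\label{cor:matrices}
Let $1\le r<n$. For an $r\times(n-r)$ matrix $\Theta$ over $\cO_\infty$, let $L_{\Theta,j}(q)$ be the least $t$ for which
\[
 \|(\ux,\uy)\|\le\re^t \et \|\Theta\ux+\uy\|\le\re^{t-q}
\]
have $j$ linearly independent solutions in $A^{n-r}\times A^r$. The resulting maps $\uL_\Theta$ are exactly the continuous maps $\uP=(P_1,\dots,P_n)$ on $[0,\infty)$ such that
\begin{itemize}
\item[(i)] $\uP(0)=0$ and $P_1\le\dots\le P_n$,
\item[(ii)] on each interval $[k,k+1]$ with $k\in\bN$, there are $r$ components of slope $1$ and the others are constant,
\item[(iii)] $P_1+\dots+P_j$ is convex on each interval where $P_j<P_{j+1}$.
\end{itemize}
\end{corollary}

The problem makes sense for any function field $K$ in one variable with field of constants $F$, and any finite non-empty set $S$ of places of $K$. Put $|x|_v=\exp(-\deg(v)\ord_v(x))$ on the completion $K_v$. For each $v\in S$, choose a weight $\uw_v$ and a matrix $M_v\in\GL_n(K_v)$, and set $\|\uy\|_{v,q}=\max_i\re^{w_{v,i}(q)}|y_i|_v$. For $M=(M_v)_{v\in S}$, let $L_{M,j}(q)$ be the infimum of all $t$ for which $K^n$ contains $j$ linearly independent points $\ux$ with
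\begin{equation}
\label{eq:height}
 H_\ux(q):=\sum_{v\in S}\log\|M_v\ux\|_{v,q}+\sum_{v\notin S}\log\|\ux\|_v\le t.
\end{equation}
A state now consists of a permutation $\sigma_v$ of $\{1,\dots,n\}$ for each $v\in S$ and of integers $m_1,\dots,m_n$. Its profile is formed with the functions $p_a=m_a+\sum_{v\in S}w_{v,\sigma_v(a)}$. An exchange at $q$ requires a place $v\in S$ and indices $a,b$ with
\[
 \sigma_v(a)<\sigma_v(b),\qquad
 w_{v,\sigma_v(b)}(q)-w_{v,\sigma_v(a)}(q)\in\bZ,\qquad
 p_a(q)\le p_b(q).
\]
It interchanges $\sigma_v(a)$ and $\sigma_v(b)$, and adjusts $m_a$ and $m_b$ so that $p_a(q)$ and $p_b(q)$ keep their values. For $\uw=(\uw_v)_{v\in S}$, we define $\uw$-systems by (W1) and (W2) as before.

\begin{theoremB}
\textup{(i)} If $K=F(T)$ and $S=\{\infty,0\}$, then, for any pair of weights $\uw$, the maps $\uL_M$ are exactly the $\uw$-systems.

\textup{(ii)} Suppose that $K$ is not rational over $F$, or that $S$ contains a place of degree at least $2$, or that $|S|\ge3$. Take $n=2$ and $\uw_v(q)=(0,q)$ for each $v\in S$. Then, for some $M$, the function $L_{M,1}(q)+L_{M,2}(q)-|S|q$ is not constant, and so $\uL_M$ is not a $\uw$-system.
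\end{theoremB}

Up to a change of variable, Theorems A and B cover all pairs $(K,S)$. The monotonicity of the weights cannot be dropped either. Without it, the set of maps $\uL_M$ may depend on $F$, and even on its characteristic (see \S\ref{ssec:monotone}).

For other sets of places of $F(T)$, an exact result survives if we consider one linear form and integral values of the parameter. Let $D\in A$ be monic and non-constant, let $\hat A=\varprojlim A/D^kA$, and let $\uu\in\hat A^n$ be \emph{unimodular}, meaning that its coordinates generate the unit ideal. For $k\in\bN$, let $\uL^D_\uu(k)\in\bN^n$ list the logarithms of the successive minima, for the maximum norm at infinity, of
\[
 \Lambda_k=\{\ux\in A^n\,;\,\uu\cdot\ux\in D^k\hat A\}.
\]
For non-decreasing $n$-tuples $\ua,\ub\in\bN^n$ with $\ua\le\ub$ componentwise, consider the intervals $[a_j,b_j]$ with $a_j<b_j$. The connected components of their union are the \emph{blocks} of $(\ua,\ub)$. The \emph{mass} of a block $I$ is the sum of $b_j-a_j$ over all $j$ with $[a_j,b_j]\subseteq I$.

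\begin{theoremC}
Suppose that $|F|$ exceeds the number of distinct prime factors of $D$. A sequence $(\uP(k))_{k\ge0}$ of non-decreasing $n$-tuples in $\bN^n$ is of the form $\uL_\uu^D$ with $\uu$ unimodular if and only if\/ $0=\uP(0)\le\uP(1)\le\cdots$ and one can attach to each $k\ge0$ and each block $I$ of $(\uP(k),\uP(k+1))$ a monic polynomial $D_{k,I}\in A$ so that
\begin{itemize}
\item[(D1)] $\deg D_{k,I}$ is the mass of $I$, and $\prod_I D_{k,I}=D$ for each $k$,
\item[(D2)] $D_{k,I}$ and $D_{k+1,J}$ are coprime whenever $\max I<\min J$.
\end{itemize}
\end{theoremC}

If $D$ is irreducible, there is no restriction on $F$. The conditions then say that each step has a single block $I_k$, of mass $\deg D$, with $\min I_{k+1}\le\max I_k$. For $D=T$, the substitution $T\mapsto1/T$ gives back the theorem of \cite{RW}, which is thereby extended to all places of $F(T)$.

The combinatorics behind Theorems A and B(i) comes from the theory of buildings, although we use no result from it. Condition (W2) is modelled on the chain condition for the Hecke paths of Kapovich and Millson \cite{KM}. Lemma \ref{lemma:reduced} is a form of the Birkhoff decomposition. The runs of \S\ref{ssec:LM} are, in other terms, the distinguished subexpressions of Deodhar \cite{De}. Lemma \ref{lemma:crossing} is the basic step of his decomposition, as it is for the folded galleries of \cite{GL,PRS}. A similar step drives the algorithm of Beckermann and Labahn \cite{BL}. As for Theorem C, a single passage from $\Lambda_k$ to $\Lambda_{k+1}$ is a Hecke modification of a vector bundle. These are studied by Alvarenga and Mo\c{c}o \cite{AM} for $F$ finite and $D$ irreducible.

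We prove Theorems A and B(i) in Sections \ref{sec:conditions} and \ref{sec:converse}. There we also realize each system over all fields at once and, for finite $F$, compute the probability of each run. Section \ref{sec:linear} deals with diagonal flows, Section \ref{sec:modulus} with Theorem C, and Section \ref{sec:limits} with the negative results. Two questions are left open. For general weights, we do not determine which systems come from the special matrices $M=\left(\begin{smallmatrix}I&0\\ \Theta&I\end{smallmatrix}\right)$. We also do not know whether Theorem C needs its hypothesis on $|F|$, nor how it extends to several linear forms.

\section{Conditions satisfied by the minima}
\label{sec:conditions}

In this section and the next, $K=F(T)$, $S=\{\infty,0\}$, and a pair of weights is fixed. We put $R=F[T,T^{-1}]$, $\pi_\infty=1/T$ and $\pi_0=T$. For $v\in S$, we denote by $v'$ the other element of $S$.

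The function $H_\ux$ is invariant under scaling of $\ux$. The second sum in \eqref{eq:height} is non-positive on $R^n\setminus\{0\}$ and vanishes at its primitive points. Since $R$ is principal, we may thus compute $\uL_M$ with the points of $R^n$ and the functions
\[
 L_\ux(q)=\log\|M_\infty\ux\|_{\infty,q}+\log\|M_0\ux\|_{0,q}.
\]

\subsection{Monomials and states}
Let $(\ue_1,\dots,\ue_n)$ be the canonical basis of $K_v^n$. A \emph{monomial} at $v$ is a vector $\mu=\pi_v^{-m}\ue_i$ with $m\in\bZ$. Its \emph{index} is $i$, and its \emph{size} at $q$ is
\[
 \lambda_q(\mu)=\log\|\mu\|_{v,q}=w_{v,i}(q)+m.
\]
We represent a state by $n$ pairs of monomials $(\mu_{\infty,a},\mu_{0,a})$, where $\mu_{v,a}$ has index $\sigma_v(a)$ and $p_a(q)=\lambda_q(\mu_{\infty,a})+\lambda_q(\mu_{0,a})$. Multiplying a pair by a power of $T$ does not change the state. We also identify states which differ only in the numbering of the pairs.

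A \emph{wall} is a quadruple $\beta=(v,i,j,c)$ with $v\in S$, $i<j$ and $c\in\bZ$. Whenever a wall is under discussion, we write $\uf=\pi_v^c\ue_j$. Let $\rho_\beta$ be the $K_v$-linear involution which interchanges $\ue_i$ and $\uf$ and fixes $\ue_l$ for $l\ne i,j$. It acts on states through their monomials at $v$. Any state $\us$ can be \emph{normalized} for $\beta$, that is, represented so that
\begin{equation}
\label{eq:normalized}
 \mu_{v,a}=\ue_i \et \mu_{v,b}=\uf
\end{equation}
for some $a$ and $b$. The exchanges at $q$ are then the passages from $\us$ to $\rho_\beta\us$ for which
\begin{equation}
\label{eq:exchange}
 \lambda_q(\ue_i)=\lambda_q(\uf) \et
 \lambda_q(\mu_{v',a})\le\lambda_q(\mu_{v',b}).
\end{equation}

\subsection{Reduced bases}
A \emph{$q$-order} consists, for each $v\in S$, of a total order on the monomials at $v$ which is invariant under multiplication by $T$ and has $\mu<\nu$ whenever $\lambda_q(\mu)<\lambda_q(\nu)$. Fix a $q$-order and a pair $M=(M_\infty,M_0)$. For non-zero $\ux\in R^n$, let $\lm_v(\ux)$ be the largest monomial occurring in the expansion of $M_v\ux$. Its size at $q$ is $\log\|M_v\ux\|_{v,q}$.

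A basis $(\ux_1,\dots,\ux_n)$ of $R^n$ is \emph{reduced} if, for each $v$, the monomials $\mu_{v,a}=\lm_v(\ux_a)$ have distinct indices. They then represent a state.

\begin{lemma}
\label{lemma:reduced}
Reduced bases exist. They all have the same state $\us$, and $\uL_M(q)=\uP_\us(q)$.
\end{lemma}

\begin{proof}
There is an increasing bijection $N_v$ from the monomials at $v$ to $\bZ$, and multiplication by $\pi_v^{-1}$ increases $N_v$ by $n$. Put
\[
 N(\ux)=N_\infty(\lm_\infty(\ux))+N_0(\lm_0(\ux)).
\]
This integer is unchanged when $\ux$ is multiplied by a unit of $R$. It is bounded below, because it differs from $n\log(\|\ux\|_\infty\|\ux\|_0)\ge0$ by a bounded amount. Choose a basis for which $\sum N(\ux_a)$ is minimal. Suppose that $\lm_v(\ux_a)$ and $\lm_v(\ux_b)$ have the same index, with $a\neq b$. After multiplication by units, $M_v\ux_a$ and $M_v\ux_b$ have the same leading term. By symmetry, we may assume that $\lm_{v'}(\ux_a)\le\lm_{v'}(\ux_b)$. Then $N(\ux_b-\ux_a)<N(\ux_b)$, a contradiction. So the basis is reduced.

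Now take any reduced basis, and write a non-zero point of $R^n$ as $\ux=\sum c_{a,d}T^d\ux_a$ with $c_{a,d}\in F$. The monomials $T^d\mu_{v,a}$ are distinct, so
\[
 \lm_v(\ux)=\max\{T^d\mu_{v,a}\,;\,c_{a,d}\ne0\}\qquad(v\in S).
\]
Hence $T^d\mu_{0,a}$ is the least value of $\lm_0(\ux)$ among the points with $\lm_\infty(\ux)=T^d\mu_{\infty,a}$. This describes the state independently of the basis. We also get $L_\ux(q)\ge L_{\ux_a}(q)=p_a(q)$ whenever $\ux_a$ occurs in $\ux$, which gives the last assertion.
\end{proof}

\subsection{A sequence of orders}
Let $\go(q)$ be the $q$-order in which, among monomials of equal size, the one of larger index is the smaller. For a wall $(v,i,j,c)$, it has $\uf<\ue_i$ if and only if $w_{v,j}(q)-w_{v,i}(q)\le c$. By monotonicity, this holds for no $q$, for all $q$, or exactly on an interval $[0,\tau]$. In the last case we say that the wall is \emph{crossed} at time $\tau$, and we have $\lambda_\tau(\ue_i)=\lambda_\tau(\uf)$. Only finitely many walls are crossed in a bounded interval.

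\begin{lemma}
\label{lemma:orders}
The crossed walls can be listed as $\beta_1,\beta_2,\dots$, with times $\tau_1\le\tau_2\le\cdots$, so that there are orders $\go_0,\go_1,\dots$ with the following properties. Here $\tau_0=0$, and $\tau_{s+1}=\infty$ if only $s$ walls are crossed.
\begin{itemize}
\item[(i)] $\go_k$ is a $q$-order whenever $\tau_k\le q\le\tau_{k+1}$.
\item[(ii)] For $\beta_k=(v,i,j,c)$, we have $\uf<\ue_i$ in $\go_0,\dots,\go_{k-1}$. These two monomials are consecutive in $\go_{k-1}$, and $\go_k$ is obtained by transposing $T^d\uf$ and $T^d\ue_i$ for all $d\in\bZ$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $\go_0=\go(0)$. An order is determined by the way it compares $\uf$ and $\ue_i$ for each wall. So $\go(q)$ is constant up to the first crossing time, included. Likewise, it takes a constant value $\go^+$ after a crossing time $\tau$ and up to the next one, if any. By continuity, $\go^+$ is a $\tau$-order.

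For each $v$, group the indices $i$ according to the class of $w_{v,i}(\tau)$ modulo $\bZ$. To give a $\tau$-order is to order each group. We may therefore pass from $\go(\tau)$ to $\go^+$ by transpositions of neighbours within the groups, reversing once each pair on which the two orders disagree, and no other pair. These pairs correspond to the walls crossed at time $\tau$. We do this for the successive values of $\tau$.
\end{proof}

We fix such a list. It does not depend on $F$.

\subsection{Runs and the map $\uL_M$}
\label{ssec:LM}
Let $\us_k(M)$ be the state attached to $M$ and $\go_k$ by Lemma \ref{lemma:reduced}. It is a locally constant function of $M$, since a small perturbation preserves the leading monomials of a reduced basis.

Let $\beta_k=(v,i,j,c)$ and let $\us$ be a state, normalized as in \eqref{eq:normalized}. We say that step $k$ is \emph{active} for $\us$ if $\mu_{v',a}<\mu_{v',b}$ in $\go_{k-1}$. By \eqref{eq:exchange}, passing from $\us$ to $\rho_{\beta_k}\us$ is then an exchange at $\tau_k$. For $t\in F$, let $Y_k(t)\in\GL_n(K_v)$ be the lower triangular matrix which maps $\ue_i$ to $\ue_i+t\uf$ and fixes the other $\ue_l$. It acts on $M$ by left multiplication on $M_v$.

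\begin{lemma}
\label{lemma:crossing}
Let $\us=\us_{k-1}(M)$.
\begin{itemize}
\item[(i)] We have $\us_l(Y_k(t)M)=\us_l(M)$ for all $l<k$ and $t\in F$.
\item[(ii)] If step $k$ is not active for $\us$, then $\us_k(Y_k(t)M)=\us$ for all $t\in F$.
\item[(iii)] If it is active, then $\us_k(Y_k(t)M)$ equals $\us$ for exactly one $t\in F$, and equals $\rho_{\beta_k}\us$ for all others.
\end{itemize}
\end{lemma}

\begin{proof}
For $l<k$ we have $\uf<\ue_i$ in $\go_l$, so $Y_k(t)$ preserves leading terms for that order. This proves (i).

Take a reduced basis for $M$ and $\go_{k-1}$. After multiplication by units, two of its elements satisfy $M_v\ux_a=\ue_i+\gamma\uf+\cdots$ and $M_v\ux_b=\uf+\cdots$, where $\gamma\in F$ and the dots stand for monomials smaller than both $\ue_i$ and $\uf$. With $\delta=\gamma+t$, we get
\[
 Y_k(t)M_v\ux_a=\ue_i+\delta\uf+\cdots \et
 Y_k(t)M_v\ux_b=\uf+\cdots.
\]
We now compute leading monomials for $Y_k(t)M$ and $\go_k$, where $\ue_i<\uf$. The only one that can change is that of $\ux_a$ at $v$. If $\delta=0$, it does not, and the state is $\us$.

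Suppose that $\delta\ne0$ and put $\uz=\ux_a-\delta\ux_b$. Then
\[
 \lm_v(\ux_a)=\lm_v(\ux_b)=\uf,\qquad
 \lm_v(\uz)=\ue_i,\qquad
 \lm_{v'}(\uz)=\max\{\mu_{v',a},\mu_{v',b}\}.
\]
If the step is not active, replacing $\ux_a$ by $\uz$ gives a reduced basis with state $\us$. If it is active, replacing $\ux_b$ by $\uz$ gives a reduced basis with state $\rho_{\beta_k}\us\ne\us$.
\end{proof}

A \emph{run} is a sequence of states $\us_0,\us_1,\dots$, one for each order $\go_k$, such that, for each $k\ge1$, either $\us_k=\us_{k-1}$, or step $k$ is active for $\us_{k-1}$ and $\us_k=\rho_{\beta_k}\us_{k-1}$. Its \emph{profile} is the map equal to $\uP_{\us_k}$ between $\tau_k$ and $\tau_{k+1}$. This is a $\uw$-system. Lemma \ref{lemma:crossing} with $t=0$, together with Lemmas \ref{lemma:reduced} and \ref{lemma:orders}(i), gives half of Theorem B(i).

\begin{theorem}
\label{thm:necessity}
For each $M$, the sequence $(\us_k(M))_k$ is a run with profile $\uL_M$. In particular, $\uL_M$ is a $\uw$-system.
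\end{theorem}

\section{The converse problem}
\label{sec:converse}

Runs are easy to realize over any field. A general system may use its exchanges in a different order, or at walls which are not being crossed. We realize it first over an infinite field, and deduce from this that it is the profile of a run.

\subsection{Realization of a run}

\begin{lemma}
\label{lemma:runs}
For any field $F$ and any run $(\us_k)_k$, there exists $M$ with $\us_k(M)=\us_k$ for all $k$. If $\uw_0=0$, we may take for $M_0$ the identity matrix.
\end{lemma}

\begin{proof}
Represent $\us_0$ with $\mu_{0,a}=\ue_a$, and define $M^{(0)}$ by $M_v^{(0)}\ue_a=\mu_{v,a}$. By Lemma \ref{lemma:crossing} and since $|F|\ge2$, we can choose $t_1,t_2,\ldots\in F$ recursively so that $M^{(k)}=Y_k(t_k)M^{(k-1)}$ satisfies $\us_l(M^{(k)})=\us_l$ for $l\le k$. If the run is finite, we take the last of these pairs.

Otherwise, note that for fixed $v,i,j$ the integers $c$ for which $(v,i,j,c)$ is crossed are bounded below. So the unipotent lower triangular matrices $Y_k(t_k)$ tend to the identity, and $M^{(k)}$ converges to a pair $M$ of invertible matrices. Since each $\us_l(\cdot)$ is locally constant, $M$ has the required states. If $\uw_0=0$, no wall at the place $0$ is crossed, and $M_0=M_0^{(0)}$ is the identity.
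\end{proof}

\subsection{The main lemma}
Let $G_v(q)$ be the group of linear isometries of $\|\ \|_{v,q}$. It consists of the matrices $g=(g_{rs})$ with
\[
 |\det g|_v=1 \et \log|g_{rs}|_v\le w_{v,s}(q)-w_{v,r}(q)\qquad(1\le r,s\le n).
\]
By monotonicity, its lower triangular elements belong to $G_v(q')$ for $q'\le q$, and its upper triangular elements belong to $G_v(q')$ for $q'\ge q$.

The principal minors of any $g\in G_v(q)$ lie in $F[[\pi_v]]$. We call $g$ \emph{regular} if its leading principal minors are units of this ring. This is the case if $g$ is triangular. For a regular $g$, the pivots of Gaussian elimination are units, so its row operations belong to $G_v(q)$. Thus $Ng$ is upper triangular for some lower triangular $N\in G_v(q)$.

We say that $M$ is \emph{triangular for $(\us,q)$} if there are a basis $(\ux_1,\dots,\ux_n)$ of $R^n$ and upper triangular matrices $U_v\in G_v(q)$ such that
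\[
 M_v\ux_l=U_v\mu_{v,l}\qquad(v\in S,\ 1\le l\le n),
\]
where the $\mu_{v,l}$ represent $\us$. Then $M$ is triangular for $(\us,q')$ for each $q'\ge q$. Lemma \ref{lemma:reduced}, applied to the matrices $U_v^{-1}M_v$, shows that $\uL_M=\uP_\us$ on $[q,\infty)$.

\begin{lemma}
\label{lemma:main}
Suppose that $F$ is infinite, that $M$ is triangular for $(\us,q)$, and that $\us'$ is obtained from $\us$ by an exchange at $q$. Then there exists $M'$, triangular for $(\us',q)$, with $\uL_{M'}=\uL_M$ on $[0,q]$.
\end{lemma}

\begin{proof}
Write $\us'=\rho_\beta\us$, with \eqref{eq:normalized} and \eqref{eq:exchange} in force. For $t\in F^\times$, define a new basis by $\ux'_b=\ux_b+t\ux_a$ and $\ux'_l=\ux_l$ for $l\ne b$.

At the place $v'$ we have $M_{v'}\ux'_l=U_{v'}E(t)\mu_{v',l}$ for all $l$, where $E(t)$ maps $\mu_{v',b}$ to $\mu_{v',b}+t\mu_{v',a}$ and fixes the other $\mu_{v',l}$. At the place $v$ we have
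\[
 M_v\ux'_l=U_vY(1/t)Z\,\rho_\beta\mu_{v,l}\qquad(1\le l\le n),
\]
where $Y(1/t)$ and $Z$ fix $\ue_l$ for $l\ne i,j$ and
\[
 Y(1/t)\ue_i=\ue_i+\uf/t,\quad Y(1/t)\uf=\uf,\quad
 Z\ue_i=t\ue_i,\quad Z\uf=\ue_i-\uf/t.
\]
Indeed, $Y(1/t)Z$ maps $\uf$ to $\ue_i$ and $\ue_i$ to $\uf+t\ue_i$. By \eqref{eq:exchange}, the matrix $E(t)$ lies in $G_{v'}(q)$, while $Y(1/t)$ and $Z$ lie in $G_v(q)$. Moreover $Z$ is upper triangular.

Each leading principal minor of $U_{v'}E(t)$ has the form $\Delta_0+t\Delta_1$ with $\Delta_0$ a unit and $\Delta_1$ integral. So it is a unit for all but at most one $t$. The same holds for $U_vY(1/t)$, with $1/t$ in place of $t$. Choose $t$ so that both matrices are regular. There are then lower triangular $N_{v'}\in G_{v'}(q)$ and $N_v\in G_v(q)$ for which $N_{v'}U_{v'}E(t)$ and $N_vU_vY(1/t)Z$ are upper triangular. The pair $M'=(N_\infty M_\infty,N_0M_0)$ is triangular for $(\us',q)$. It has the same minima as $M$ on $[0,q]$, because $N_\infty$ and $N_0$ are isometries throughout that interval.
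\end{proof}

\subsection{From systems to runs}

\begin{theorem}
\label{thm:systems}
Every $\uw$-system is the profile of a run.
\end{theorem}

\begin{proof}
The statement does not involve $F$, so we may take $F=\bQ$. Let $\uP$, $(q_k)$ and $(\us_k)$ be as in (W1) and (W2). The pair given by $M_v\ue_a=\mu_{v,a}$, where the $\mu_{v,a}$ represent $\us_0$, is triangular for $(\us_0,0)$. By induction on $k$, Lemma \ref{lemma:main} yields a pair $M$ which is triangular for $(\us_k,q_k)$ and has $\uL_M(q)=\uP(q)$ for $q\le q_{k+1}$. By Theorem \ref{thm:necessity}, there is thus, for each $h\in\bN$, a run whose profile agrees with $\uP$ on $[0,h]$.

Only finitely many states $\us$ have $\uP_\us(0)=\uP(0)$, and each step of a run offers at most two choices. A diagonal extraction gives a run each of whose finite initial segments is shared by the above runs for infinitely many $h$. Its profile is $\uP$.
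\end{proof}

\begin{proof}[Proof of Theorems A and B(i)]
Theorem B(i) follows from Theorem \ref{thm:necessity}, Theorem \ref{thm:systems} and Lemma \ref{lemma:runs}. For Theorem A, take $\uw_\infty=\uw$ and $\uw_0=0$. If $M_0$ is the identity, the minima of $(M_\infty,M_0)$ are those of $M_\infty$ over $A^n$, as one sees by evaluating \eqref{eq:height} at the primitive points of $A^n$. Number the functions of each state so that $\sigma_\infty$ is the identity. An exchange at the place $0$ changes none of them, and the exchanges at the place $\infty$ are those of Theorem A. So the two notions of system agree, and we conclude with the last assertion of Lemma \ref{lemma:runs}.
\end{proof}

\subsection{Integrality and distribution}
The first statement below extends the universality property found in \cite[\S3.4]{RW}.

\begin{theorem}
In Theorems A and B(i), each system is realized by matrices with entries in $\bZ((\pi_v))$ whose images realize it over every field $F$.
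\end{theorem}

\begin{proof}
Carry out the construction of Lemma \ref{lemma:runs} over $\bQ$, starting from the canonical basis and updating it as in the proof of Lemma \ref{lemma:crossing}. Choose $\delta=1$ when the state has to change, and $\delta=0$ otherwise. By induction, the matrices have integer coefficients, the basis is one of $\bZ[T,T^{-1}]^n$, and all its leading coefficients are $\pm1$. Indeed, these properties give $\gamma\in\bZ$ and $t_k=\delta-\gamma\in\bZ$, and they are preserved when $\ux_b$ is replaced by $\ux_a-\ux_b$. So the bases remain reduced, with the same states, over any field.
\end{proof}

The next statement applies for example to Haar measure on $G_\infty(0)\times G_0(0)$. For unweighted simultaneous approximation at one place, it amounts to the stochastic model of Vielhaber and Canales \cite{VC}.

\begin{theorem}
Let $F$ be finite with $Q$ elements, and let $M$ be random, with a law invariant under all $Y_k(t)$. Suppose that $(\us_0,\dots,\us_k)$ begins a run and comprises $h$ active steps, of which $h'$ change the state. Then
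\[
 \Pr\big(\us_l(M)=\us_l\text{ for }0\le l\le k\big)
 =(Q-1)^{h'}Q^{-h}\Pr\big(\us_0(M)=\us_0\big).
\]
\end{theorem}

\begin{proof}
The law of $M$ is that of $Y_k(t)M$, where $t$ is uniform in $F$ and independent of $M$. Apply Lemma \ref{lemma:crossing} and use induction on $k$.
\end{proof}

\section{Diagonal flows and matrices}
\label{sec:linear}

For linear weights, one can recognize a system from its graph alone. The argument is that of the classical tableau criterion for the Bruhat order (see \cite[Chapter 2]{BB}).

\begin{theorem}
\label{thm:linear}
Let $\uw(q)=(\omega_1q,\dots,\omega_nq)$ with real $\omega_1\le\dots\le\omega_n$. The maps $\uL_M$ with $M\in\GL_n(K_\infty)$ are exactly the continuous maps $\uP$ with $P_1\le\dots\le P_n$ which satisfy the following conditions.
\begin{itemize}
\item[(L1)] $\uP$ is piecewise affine, with finitely many pieces in each bounded interval. On each piece its components are, in some order, $\omega_1q+m_1,\dots,\omega_nq+m_n$ with $m_1,\dots,m_n\in\bZ$.
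\item[(L2)] Let $q>0$ and $t,\omega\in\bR$. Among the components $P_j$ with $t-P_j(q)\in\bN$, at least as many have slope $\ge\omega$ to the right of $q$ as to the left of $q$.
\end{itemize}
\end{theorem}

\begin{proof}
A $\uw$-system clearly satisfies (L1). It satisfies (L2) because an exchange at $q$ cannot decrease the number of indices $i$ with $t-p_i(q)\in\bN$ and $\omega_i\ge\omega$.

Conversely, assume (L1) and (L2), and let $q$ separate two pieces. By Theorem A, it suffices to transform any state describing the left piece, by exchanges at $q$, into some state describing the right piece. We treat each class of $\bR/\bZ$ separately. Let $y_1\le\dots\le y_h$ be the coordinates of $\uP(q)$ in that class. List the corresponding left and right slopes as words $s^-$ and $s^+$ of length $h$. By (L1), both are arrangements of the $\omega_i$ for which $\omega_iq$ lies in the class. Within each group of equal $y_l$, sort $s^-$ increasingly and $s^+$ decreasingly.

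Let $\nu^\pm(l,\omega)$ be the number of letters $\ge\omega$ among the first $l$ letters of $s^\pm$. By (L2), the difference $\nu^+-\nu^-$ is non-negative at both ends of each group. It is concave in $l$ along the group. Therefore
\begin{equation}
\label{eq:tableau}
 \nu^-(l,\omega)\le\nu^+(l,\omega)\qquad(0\le l\le h,\ \omega\in\bR).
\end{equation}

Suppose that the words differ, first at position $a$. By \eqref{eq:tableau} we have $s^-_a<s^+_a$, and the letter $s_a^+$ occurs later in $s^-$. Let $b>a$ be the first position with $s^-_a<s^-_b\le s^+_a$. Transposing $s^-_a$ and $s^-_b$ is an exchange at $q$. It raises $\nu^-(l,\omega)$ by one if $a\le l<b$ and $s^-_a<\omega\le s^-_b$, and otherwise leaves it unchanged. For such $l$ and $\omega$, the letters $\ge\omega$ of $s^-$ in positions $a,\dots,l$ all exceed $s^+_a$. By \eqref{eq:tableau}, the word $s^+$ has at least as many letters exceeding $s^+_a$ in these positions, and it has in addition $s^+_a\ge\omega$. Thus \eqref{eq:tableau} persists after the exchange. Since $s^-$ has increased lexicographically, finitely many such exchanges lead to $s^+$.
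\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:matrices}]
Take $\omega_i=0$ for $i\le n-r$ and $\omega_i=1$ otherwise. By Mahler's theorem \cite[\S9]{Ma}, the minima at $q=0$ are realized by a basis of $A^n$ and their product is $|\det M|$. So $\uL_M(0)=0$ if and only if $M\in\GL_n(\cO_\infty)$ after a change of basis of $A^n$. In that case the weighted norm of $M\uz$ is $\max\{\|\uz\|,\re^q\|U\uz\|\}$, where $U$ consists of the last $r$ rows of $M$. By permuting its columns and multiplying it on the left by an element of $\GL_r(\cO_\infty)$, we bring $U$ to the form $(\Theta\ \,I)$ without changing the minima. Every $\Theta$ occurs in this way. Hence the maps $\uL_\Theta$ are the maps of Theorem \ref{thm:linear} which vanish at $0$.

Under (L1), a component can change slope only at an integer. So, given (i), condition (L1) amounts to (ii). Condition (L2) then says that the slope of $P_1+\dots+P_j$ does not drop at a point where $P_j<P_{j+1}$, which is (iii).
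\end{proof}

\section{Approximation modulo the powers of a polynomial}
\label{sec:modulus}

We now prove Theorem C, independently of the preceding sections. We put $B=A/DA$ and $\deg\ux=\log\|\ux\|$ for $\ux\in A^n$. The letter $\wp$ denotes a prime factor of $D$.

\subsection{Necessity of the conditions}
Let $\Lambda$ be a submodule of $A^n$. Choose a basis $(\ux_j)$ of $\Lambda$ whose degrees $a_1\le a_2\le\cdots$ have the least possible sum. We call it a \emph{minimal basis}. Its leading coefficient vectors are linearly independent over $F$, since a relation would allow us to lower a degree. So $\deg\sum c_j\ux_j=\max(\deg c_j+a_j)$, and the $a_j$ are the logarithms of the minima of $\Lambda$. We call $\ua=(a_j)$ the \emph{type} of $\Lambda$.

For $t\in\bZ$, let $\Lambda(t)$ be the $F$-space of points of $\Lambda$ of degree at most $t$, and let $\Lambda\langle t\rangle$ be the $A$-module that it spans. The latter is the direct summand generated by the $\ux_j$ with $a_j\le t$. Its rank is $\dim\Lambda(t)/\Lambda(t-1)$. Consequently, if $\phi\colon\Lambda\to B$ is $A$-linear with kernel of type $\ub$, then $\ua\le\ub$ and the spaces $V_t=\phi(\Lambda(t))$ satisfy
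\begin{equation}
\label{eq:rt}
 \dim V_t/V_{t-1}=r_t,\quad\text{where}\quad
 r_t=\#\{j\,;\,a_j\le t\}-\#\{j\,;\,b_j\le t\}.
\end{equation}

Suppose that $\Lambda$ has rank $n$ and that $\phi$ is onto. Let $[\alpha_l,\beta_l]$, $1\le l\le m$, be the blocks of $(\ua,\ub)$ in increasing order. Then $r_t>0$ if and only if $\alpha_l\le t<\beta_l$ for some $l$. Since $TV_{t-1}\subseteq V_t$, the space $V_t$ is an ideal of $B$ whenever $r_t=0$. So there are monic divisors $D=G_0,G_1,\dots,G_m=1$ of $D$ with
\[
 V_{\alpha_l-1}=G_{l-1}B \et V_{\beta_l}=G_lB.
\]
We attach to the $l$-th block the polynomial $G_{l-1}/G_l$. By \eqref{eq:rt}, its degree is the mass of the block.

For unimodular $\uu$, apply this to the maps $\phi_k\colon\Lambda_k\to B$ given by $\phi_k(\ux)=D^{-k}\uu\cdot\ux\bmod D$. They are onto, with kernels $\Lambda_{k+1}$. We obtain polynomials $D_{k,I}$ satisfying (D1).

To check (D2), let $\wp$ divide $D_{k,I}$ and put $t=\max I$. There exist a divisor $G$ of $D/\wp$ and a point $\ux\in\Lambda_k(t)$ with $\phi_k(\ux)=G$. Then $\uy=(D/G)\ux$ lies in $\Lambda_{k+1}$, and $\phi_{k+1}(\uy)\equiv1\bmod\wp$. Since $r_t=0$, the modules $\Lambda_{k+1}\langle t\rangle\subseteq\Lambda_k\langle t\rangle$ have the same rank. As the first is a direct summand of $\Lambda_{k+1}$, it contains $\uy$. Hence $\phi_{k+1}(\Lambda_{k+1}(t))\not\subseteq\wp B$. If $t<\min J$, this space is contained in $D_{k+1,J}B$, so $\wp$ does not divide $D_{k+1,J}$.

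\subsection{Two lemmas}

\begin{lemma}
\label{lemma:step}
Suppose that $D(0)\ne0$. Let $\Lambda$ have rank $n$ and type $\ua$, and let $\ub\ge\ua$ be non-decreasing. Let $[\alpha_l,\beta_l]$, $1\le l\le m$, be the blocks of $(\ua,\ub)$ in increasing order. Suppose that $D=D_1\cdots D_m$, where $\deg D_l$ is the mass of the $l$-th block. Then there is a surjective $A$-linear map $\phi\colon\Lambda\to B$ whose kernel $\Lambda'$ has type $\ub$ and which has the following properties for each $\wp$.
\begin{itemize}
\item[(i)] If $l$ is the largest index with $\wp\mid D_l$, then $\phi(\Lambda(\alpha_l))\not\subseteq\wp B$.
\item[(ii)] If $l$ is the smallest such index and $\phi(\uz)$ is a unit of $B$, then $D\uz\notin\Lambda'\langle\beta_l-1\rangle+\wp\Lambda'$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $r_t$ from $\ua$ and $\ub$ as in \eqref{eq:rt}, and put $G_l=D_{l+1}\cdots D_m$. The products $G_lT^e$ with $1\le l\le m$ and $0\le e<\deg D_l$ form a basis of $B$ over $F$. We assign a level to each of them.

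Fix $l$. For each $h\ge1$, split the set of integers $t\in[\alpha_l,\beta_l)$ with $r_t\ge h$ into maximal increasing strings of consecutive integers. Write all these strings one after the other, with their first terms in non-increasing order, ending with the string $\alpha_l,\dots,\beta_l-1$ obtained for $h=1$. This gives a list of $\deg D_l$ integers, which we take as the levels of $G_l,G_lT,G_lT^2,\dots$ in that order. Exactly $r_t$ basis elements have level $t$.

Let $W_t$ be the span of the basis elements of level at most $t$. We have $TW_t\subseteq W_{t+1}$, because each term of a list exceeds the previous one by at most $1$, and because $W_{\beta_l-1}=G_lB$ is an ideal. The number of strings starting at $t$ is
\[
 \max\{0,r_t-r_{t-1}\}\le\#\{j\,;\,a_j=t\}.
\]
So we can assign to each string its own vector in a minimal basis of $\Lambda$, of degree equal to the first term of the string. Let $\phi$ map this vector to the basis element at the head of the string, and map the unassigned vectors to $0$. Then $\phi(\Lambda(t))=W_t$ for all $t$. Thus $\phi$ is onto and, by \eqref{eq:rt}, its kernel has type $\ub$. Property (i) holds because $W_{\alpha_l}$ contains some $G_lT^e$, and this is prime to $\wp$.

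For (ii), put $t=\beta_l-1$ and $N'=\Lambda'\langle t\rangle$. Suppose that $D\uz-\wp\uy\in N'$ for some $\uy\in\Lambda'$. Put $\ux=(D/\wp)\uz-\uy$ and $N=N'+A\ux$. The restriction of $\phi$ to $N$ has image $(D/\wp)B$ and kernel $N'$. The entries of the type of $N'$ are at most $t$, so \eqref{eq:rt}, applied to this restriction, gives
\[
 (D/\wp)B=\phi(N(t-1))\subseteq W_{\beta_l-2}.
\]
By the choice of $l$, this ideal is contained in $G_lB$ but not in $G_{l-1}B$. Its image in $G_lB/G_{l-1}B\cong A/D_lA$ is thus a non-zero ideal, and so contains the class of a polynomial of degree $\deg D_l-1$. This is impossible, since $G_lT^{\deg D_l-1}$ has level $\beta_l-1$.
\end{proof}

\begin{lemma}
\label{lemma:adjust}
Let $F$ be as in Theorem C, let $\phi\colon\Lambda\to B$ be $A$-linear, and let $\uz\in\Lambda$. Suppose that, for each $\wp$, there is an integer $t$ with
\[
 \phi(\Lambda(t))\not\subseteq\wp B \et
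 \uz\notin\Lambda\langle t-1\rangle+\wp\Lambda.
\]
Then $\phi(g\uz)$ is a unit for some degree-preserving automorphism $g$ of $\Lambda$.
\end{lemma}

\begin{proof}
The hypothesis is preserved when such an automorphism is applied to $\uz$. So it suffices to show that, if some $\wp$ divides $\phi(\uz)$, then the number of prime factors of $D$ dividing $\phi(\uz)$ can be lowered.

Write $\uz=\sum z_j\ux_j$ in a minimal basis, and let $j$ be the largest index with $\wp\nmid z_j$. Then $a_j\ge t$. There is an index $i\ne j$ with $a_i\le a_j$ and $\phi(\ux_i)\notin\wp B$. Indeed, if $\phi(\ux_j)\in\wp B$, this follows from the hypothesis on $\phi(\Lambda(t))$. Otherwise it follows from $\sum_{i\le j}z_i\phi(\ux_i)\in\wp B$.

For $c\in F$, the automorphism which maps $\ux_j$ to $\ux_j+c\ux_i$ and fixes the other basis vectors preserves degrees. It replaces $\phi(\uz)$ by $\phi(\uz)+cz_j\phi(\ux_i)$. This is divisible by $\wp$ only for $c=0$. Each prime factor of $D$ not dividing $\phi(\uz)$ divides it for at most one $c$. By the hypothesis on $|F|$, some $c$ avoids all these values.
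\end{proof}

\subsection{Construction of the linear form}
Let $\uP$ satisfy the conditions of Theorem C. The polynomial $D$ has fewer than $|F|$ roots in $F$. After translating $T$, we may thus assume that $D(0)\ne0$.

We construct a point $\uz\in\Lambda_0=A^n$ and maps $\phi_k\colon\Lambda_k\to B$ with kernels $\Lambda_{k+1}$. We require that $\phi_k$ satisfy the conclusions of Lemma \ref{lemma:step} for $\uP(k)$, $\uP(k+1)$ and the $D_{k,I}$, and that $\phi_k(D^k\uz)$ be a unit. Take $\phi_0$ from that lemma, and choose $\uz$ with $\phi_0(\uz)=1$.

For $k\ge1$, take $\phi_k$ from the same lemma. Given $\wp$, let $I$ be the lowest block with $\wp\mid D_{k-1,I}$ and let $J$ be the highest block with $\wp\mid D_{k,J}$. By (D2), the integer $t=\min J$ satisfies $t\le\max I$. Property (i) of $\phi_k$ and property (ii) of $\phi_{k-1}$ therefore show that Lemma \ref{lemma:adjust} applies to $\phi_k$ and $D^k\uz\in\Lambda_k$. We replace $\phi_k$ by $\phi_k\circ g$. This preserves the conclusions of Lemma \ref{lemma:step}, since $g$ preserves degrees, and it completes the induction.

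For each $k$, the point $D^k\uz$ generates $\Lambda_k/\Lambda_{k+1}$. So $\uz$ generates $A^n/\Lambda_k$. This module is killed by $D^k$ and has dimension $k\deg D$ over $F$. Hence there is a unique $A$-linear map $A^n\to A/D^kA$ with kernel $\Lambda_k$ which sends $\uz$ to $1$. These maps are compatible. Their limit has the form $\ux\mapsto\uu\cdot\ux$ for a unimodular $\uu\in\hat A^n$, and $\uL_\uu^D=\uP$. This proves Theorem C.

\section{Limits of the exact theory}
\label{sec:limits}

\subsection{Other fields and places}

\begin{proof}[Proof of Theorem B(ii)]
Exchanges preserve the sum of the functions of a state, so $P_1(q)+P_2(q)-|S|q$ is constant for any $\uw$-system. For each $v\in S$, we choose below a vector $\uu_v\in K_v^2$ of norm $1$. We take it as the second row of a matrix $M_v$ which is invertible over the valuation ring. Then
\[
 H_\ux(q)=H_\ux(0)+\sum_{v\in S}
 \max\Big\{0,\ q+\log\frac{|\uu_v\cdot\ux|_v}{\|\ux\|_v}\Big\}.
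\]
Here $H_\ux(0)=0$ if $\ux$ is proportional to a point of $F^2$, and $H_\ux(0)=[K:F(x_1/x_2)]\ge1$ otherwise. So $\uL_M(0)=0$ and, for $0<q\le1/|S|$, the minima are realized in $F^2$. It suffices to find $q$ with $L_{M,1}(q)+L_{M,2}(q)\ne|S|q$.

If some $v\in S$ has degree at least $2$, take $\uu_v=(\xi,1)$, where $\xi$ is integral with residue outside $F$. Take $(0,1)$ at the other places. For small $q$ we find $\uL_M(q)=(q,|S|q)$.

If $|S|\ge3$, take $(1,0)$ and $(1,1)$ at two of the places, and $(0,1)$ at the others. For small $q$ we find $\uL_M(q)=(2q,(|S|-1)q)$.

In the remaining case, $S$ consists of one or two places of degree $1$ and $K$ is not rational. Then $H_\ux(0)\ge2$ unless $\ux$ is proportional to a point of $F^2$. Take $(\pi,1)$ at the first place, where $\pi$ is a uniformizer, and $(1,0)$ at the second place if there is one. We find that $\uL_M(3/2)$ equals $(1/2,3/2)$ if $|S|=1$, and $(3/2,2)$ if $|S|=2$. In each case the sum exceeds $|S|q$.
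\end{proof}

\subsection{Non-monotone weights}
\label{ssec:monotone}
We return to the setting of Theorem A, but let $\uw$ be any continuous path which starts at $0$ and visits each point of $\{0,1\}^n$. Suppose that $\uL_M(0)=(0,2,\dots,2n-2)$. By Mahler's theorem, this means that, after a change of basis of $A^n$,
\[
 M=g\,\mathrm{diag}(1,T^2,\dots,T^{2n-2})
 \quad\text{with}\quad g\in\GL_n(\cO_\infty).
\]
For $J\subseteq\{1,\dots,n\}$, let $g_J$ be the minor of $g$ formed with the rows in $J$ and the first $|J|$ columns. Suppose that $\uw(q)$ is the indicator vector of a set $I$ with $j$ elements. Then the weighted norms of $M\ue_1,\dots,M\ue_j$ are at most $\re^{2j-1}$, while any point of $MA^n$ outside their span has weighted norm at least $\re^{2j}$. Mahler's theorem, applied within that span, gives
\[
 L_{M,1}(q)+\dots+L_{M,j}(q)
 =j(j-1)+\max_{|J|=j}\big(|I\cap J|+\log|g_J|\big).
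\]
This equals $j^2$ if and only if $|g_I|=1$. So $\uL_M$ records which of the minors $g_I$ vanish for the reduction of $g$, and this reduction is an arbitrary element of $\GL_n(F)$.

For $n=3$, the relation $g_1g_{23}-g_2g_{13}+g_3g_{12}=0$ prevents these six minors from being all non-zero when $|F|=2$. Over any other field, a Vandermonde matrix achieves this. For $n=7$, the vanishing minors of order $3$ can correspond exactly to the lines of the Fano plane if and only if $F$ has characteristic $2$. Thus, for such paths, no description of the maps $\uL_M$ can be independent of $F$.

\end{document}
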